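# A short proof of the presentation theorem for quantum webs of type Q

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Davidson and Kujawa gave generators and relations for the monoidal supercategories of $U_q(\mathfrak q_n)$-modules generated by the quantum symmetric powers of the natural module, with or without their duals. We give a short, elementary proof. Its only substantial input is classical Sergeev duality.

## 1. Previous work and what is new

The theorem proved here is the main result of [BDK] (Theorem 8.2.2). Its $q=1$ version is due to Brown and Kujawa [BK], and Song and Wang [SW] gave another presentation of those classical webs. Savage [Sa] studied the quantum category with strands of thickness one. He proved a basis theorem and fullness, and left the connection with webs open. To my knowledge, [BDK] contains the only previous proof of the full theorem.

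What is new here is the proof, which replaces each of the three long parts of the original argument.

| Step | In [BDK] | Here |
|---|---|---|
| Constructing the functor | Quantum Howe duality [ChW], a quantum coordinate superalgebra, the idempotented form of $U_q(\mathfrak q_m)$ | Three identities for the Hecke symmetrizer (§3) |
| Handling duals | Relations for crossings, twists and dots in all orientations, a ribbon structure, isotopy arguments | Zigzag identities and one partial trace (§4) |
| Fullness and the kernel | Olshanski duality, split semisimplicity of Hecke–Clifford algebras [JN], quantum highest weight and crystal theory [G1, G2], tensor multiplicities from [BK] | One calculation with a singular vector at $q=1$ (§5) and a rank count (§6) |

We quote two published facts, A and B below. Both are also used in [BDK]. No result of [BDK], [BK] or [Sa] is used in the proof. The argument works over every field containing $\mathbb C(q)$, and it shows that many of the defining relations are redundant.

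Several devices are borrowed.

- Viewing thick strands as retracts of thin ones, and bending strands, are standard; see [RT, BDK].
- Comparing dimensions at $q=1$ is standard, and the trace weights in Lemma 5 come from [BGJKW].
- The operators in §5 are variants of the odd Casimir and odd Jucys–Murphy elements of [Se2, HKS].

## 2. Definitions and statement

Let $\mathbb K\supseteq\mathbb C(q)$ be a field; [BDK] treat $\mathbb C((q))$ and $\mathbb C(q)$. Put $z=q-q^{-1}$ and $[k]=(q^k-q^{-k})/z$. Tensor products of morphisms obey the sign rule, and Hom spaces include odd maps.

### Modules

Fix $n\ge1$. Let $V$ have basis $v_a$ for $a=\pm1,\dots,\pm n$, where the parity $|a|$ of $v_a$ is odd exactly when $a<0$. Let $\theta v_a=v_{-a}$. Let $e_{ij}$ send $v_{\pm j}$ to $v_{\pm i}$ and kill the other basis vectors. The Lie superalgebra $\mathfrak q_n$ is the complex span of the $e_{ij}$ and $\theta e_{ij}$.

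The Hopf superalgebra $U_q=U_q(\mathfrak q_n)$ has generators $\mathsf e_i,\mathsf f_i,\mathsf k_i^{\pm1},\bar{\mathsf k}_1$, acting on $V$ by $e_{i,i+1},\ e_{i+1,i},\ q^{\pm e_{ii}},\ \theta e_{11}$. The $\mathsf k_i$ are group-like. Every other generator $g$ has coproduct $g\otimes\mathsf k'+\mathsf k''\otimes g$, with $\mathsf k',\mathsf k''$ Laurent monomials in the $\mathsf k_i$.

The Hecke–Clifford superalgebra $H_d$ has even generators $T_1,\dots,T_{d-1}$ and odd generators $c_1,\dots,c_d$. The $T_i$ satisfy the braid relations, distinct $c_i$ anticommute, and
$$T_i-T_i^{-1}=z,\qquad c_i^2=1,\qquad T_ic_i=c_{i+1}T_i,\qquad T_ic_j=c_jT_i\quad(j\ne i,i+1).$$
Consequently
$$c_iT_i^{-1}=T_i^{-1}c_{i+1},\qquad c_iT_i=T_ic_{i+1}+z(c_i-c_{i+1}).\tag{1}$$

**Fact A** ([Ol]; see also [BGJKW, §3]). *The maps $c(v_a)=\sqrt{-1}\,(-1)^{|a|}v_{-a}$ and*
$$T(v_a\otimes v_b)=(-1)^{|a||b|}q^{\varphi(a,b)}v_b\otimes v_a+z\,\delta_{a<b}\,v_a\otimes v_b+z\,\delta_{-a<b}(-1)^{|b|}v_{-a}\otimes v_{-b},$$
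*where $\varphi(a,b)=(-1)^{|b|}\delta_{a=\pm b}$, are $U_q$-linear and define an action of $H_d$ on $V^{\otimes d}$.*

The elements $c_1^{i_1}\cdots c_d^{i_d}T_w$, with $i_j\in\{0,1\}$ and $w\in S_d$, span $H_d$. They are independent, as one sees by taking $n=d$, acting on $v_1\otimes\dots\otimes v_d$ and setting $q=1$. We call them the *standard basis*. Its structure constants lie in $\mathbb Z[q^{\pm1}]$.

The quantum symmetric power is $S^k=V^{\otimes k}/\sum_i\operatorname{im}(T_i-q)$. Let $\mathrm{Mod}_S$ be the full subcategory of $U_q$-supermodules on the tensor products of the $S^k$. Define $\mathrm{Mod}_{S,S^*}$ likewise, using the $S^k$ and their duals.

### Upward webs

The strict monoidal supercategory $\mathcal W_\uparrow$ is generated by objects $\uparrow_k$ for $k\geq 1$ and by the following morphisms:

- even merges $m_{k,l}:\uparrow_k\uparrow_l\to\uparrow_{k+l}$;
- even splits $s_{k,l}:\uparrow_{k+l}\to\uparrow_k\uparrow_l$;
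- odd dots $\omega_k:\uparrow_k\to\uparrow_k$.

Strands labelled $0$ are omitted, $\omega_0=0$, and a web with a negative label is zero. Write $\uparrow\,=\,\uparrow_1$, $c=\omega_1$ and $B=s_{1,1}m_{1,1}$. For $\alpha\in\{1,c\}$, define *rungs* with source $\uparrow_k\uparrow_l$ by
$$E^\alpha=(m_{k,1}\otimes1)(1\otimes\alpha\otimes1)(1\otimes s_{1,l-1}),\qquad F^\alpha=(1\otimes m_{1,l})(1\otimes\alpha\otimes1)(s_{k-1,1}\otimes1).$$
Write $E,F$ when $\alpha=1$ and $\bar E,\bar F$ when $\alpha=c$. A subscript on $c$, $B$ or a rung gives its position. The relations are as follows.

**(W1)** Merges are associative, splits are coassociative, and $m_{k,l}s_{k,l}=\binom{k+l}{k}_q$.

**(W2)** $\omega_k^2=[k]_{q^2}$.

**(W3)** If $k=1$ or $l=1$, then
$$\omega_{k+l}m_{k,l}=m_{k,l}(q^l\,\omega_k\otimes1+q^{-k}\,1\otimes\omega_l),\qquad s_{k,l}\omega_{k+l}=(q^{-l}\,\omega_k\otimes1+q^{k}\,1\otimes\omega_l)s_{k,l}.$$

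**(W4)** $B-c_1c_2Bc_1c_2=[2]-zc_1c_2$.

**(W5)** On $\uparrow_k\uparrow_l$, we have $EF-FE=[k-l]$ and
$$E\bar F-\bar FE=q^{-l}\,\omega_k\otimes1-q^{-k}\,1\otimes\omega_l,\qquad \bar EF-F\bar E=q^{l}\,\omega_k\otimes1-q^{k}\,1\otimes\omega_l.$$

**(W6)** On $\uparrow_h\uparrow_k\uparrow_l$,
$$\begin{aligned}
E_1E_2-qE_2E_1&=\bar E_1\bar E_2+q\bar E_2\bar E_1,& E_1\bar E_2-q\bar E_2E_1&=\bar E_1E_2-qE_2\bar E_1,\\
F_2F_1-q^{-1}F_1F_2&=\bar F_2\bar F_1+q^{-1}\bar F_1\bar F_2,& \bar F_2F_1-q^{-1}F_1\bar F_2&=F_2\bar F_1-q^{-1}\bar F_1F_2.
\end{aligned}$$

*Misprints in the source.* The pictures in [BDK, §5.2] show (W4)–(W6) with $q$ and $q^{-1}$ interchanged, and the rule given there for reversing rungs drops a sign from the third relation of (W6). A correction is necessary. For $k=l=1$, (W3) gives $q(Bc_1-c_2B)=q^{-1}(c_1B-Bc_2)$. The printed (W5) turns this into $(q^2-q^{-2})(c_1-c_2)=0$, which forces $\uparrow\uparrow=0$. The relations above are the ones satisfied by the functor of [BDK], and they agree with [BDK, Definition 4.1.1] wherever the two lists overlap.

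In $\mathcal W_\uparrow$ put $T=B-q^{-1}$. Let $\pi_k:\uparrow^k\to\uparrow_k$ be the iterated merge, and let $\iota_k:\uparrow_k\to\uparrow^k$ be the iterated split divided by $[k]!$. By (W1), $\pi_k\iota_k=1$. Lemma 2 shows that $T$ and $c$ define homomorphisms $H_d\to\operatorname{End}(\uparrow^d)$. We use these to regard elements of $H_d$ as webs.

### Oriented webs

To define $\mathcal W_{\uparrow\downarrow}$, first adjoin objects $\downarrow_k$, even cups $\eta_k:\mathbf 1\to\uparrow_k\downarrow_k$ and even caps $\epsilon_k:\downarrow_k\uparrow_k\to\mathbf 1$, subject to the zigzag identities. We again omit the subscript $1$.

Every upward word $Y$ now has a dual $Y^*$, with nested cups $\eta_Y$ and caps $\epsilon_Y$. An even morphism $g$ between upward words has a transpose $g^*$. An even morphism $f:ZY\to YZ$ has a *mate*
$$f^\flat=(\epsilon_Y\otimes1)(1\otimes f\otimes1)(1\otimes\eta_Y):\ Y^*Z\to ZY^*.$$

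Let $T^\pm_{k,l}\in H_{k+l}$ be the product of $kl$ factors $T_i^{\pm1}$ that carries the first $k$ strands past the last $l$. Adjoin inverses of all the *leftward crossings*
$$\big((\pi_l\otimes\pi_k)\,T^\pm_{k,l}\,(\iota_k\otimes\iota_l)\big)^\flat:\ \downarrow_l\uparrow_k\to\uparrow_k\downarrow_l.$$
In particular $x=T^\flat$ becomes invertible. Finally, impose the *bubble relations*
$$\epsilon x^{-1}\eta=0,\qquad \epsilon x^{-1}(c\otimes1)\eta=0.\tag{2}$$

**Theorem.** *There is a unique monoidal superfunctor $\Psi:\mathcal W_\uparrow\to\mathrm{Mod}_S$ that sends $\uparrow_k$ to $S^k$, merges to the multiplication maps, and $T,c$ to the maps of Fact A. It extends to $\mathcal W_{\uparrow\downarrow}\to\mathrm{Mod}_{S,S^*}$, with $\downarrow_k\mapsto(S^k)^*$, cups going to coevaluations and caps to evaluations.*

*Let $N=(n+1)(n+2)/2$. There are nonzero homogeneous elements $e\in H_N$ that annihilate $V^{\otimes N}$. For any such $e$, the functor $\Psi$ induces equivalences of monoidal supercategories*
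$$\mathcal W_\uparrow/(e=0)\simeq\mathrm{Mod}_S,\qquad \mathcal W_{\uparrow\downarrow}/(e=0)\simeq\mathrm{Mod}_{S,S^*}.$$

The functor $\Psi_n$ of [BDK, §§6.2, 8.1] takes the values listed, so it is $\Psi$. Their element $e_{\lambda(n)}$ is a nonzero even element of the block of $H_N$ labelled by the highest weight $(n+1,n,\dots,1)$. That label has more than $n$ parts, so the block annihilates $V^{\otimes N}$. Thus $e_{\lambda(n)}$ is a valid choice of $e$.

## 3. Thick strands are symmetrizers

The Hecke symmetrizer is
$$p_k=\frac{q^{-k(k-1)/2}}{[k]!}\sum_{w\in S_k}q^{\ell(w)}T_w.$$
In the subalgebra generated by the $T_i$, it is the only nonzero idempotent with $T_ip_k=p_kT_i=qp_k$ for all $i$. It is therefore fixed by the reflection $T_i\mapsto T_{k-i}$. Over $\mathbb C(q)$ it is also fixed by both the automorphism and the anti-automorphism given by $q\mapsto q^{-1}$, $T_i\mapsto T_i^{-1}$.

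By (1), this anti-automorphism extends to $H_k$ by fixing each $c_i$ and reversing products without signs. Denote the extension by $\dagger$. Put
$$p_{k,l}=p_k\otimes p_l,\qquad C_k=\sum_{i=1}^kq^{k+1-2i}c_i.$$

**Lemma 1.** *For either choice of sign, and for $1\le i\le k$,*
$$[k+1]p_{k+1}=p_{k,1}\big([k]T_k^{\pm1}+q^{\mp k}\big)p_{k,1}=p_{1,k}\big([k]T_1^{\pm1}+q^{\mp k}\big)p_{1,k},\tag{3}$$
$$[k+1]p_{k+1}=p_{1,k}\big(q^{\mp1}[k]+T_1^{\pm1}\cdots T_k^{\pm1}\big)p_{k,1},\tag{4}$$
$$p_kC_k=[k]\,p_kc_ip_k=C_k^\dagger p_k.\tag{5}$$

*Proof.* Decomposing $S_{k+1}$ into cosets of $S_k$ gives
$$[k+1]p_{k+1}=\sum_{j=0}^kq^{j-k}\,T_{k-j+1}\cdots T_k\;p_{k,1}.$$
Multiply on the left by $p_{k,1}$ or by $p_{1,k}$. This gives the first equality of (3) and equation (4), with upper signs. The symmetries of $p_k$ give the other versions.

By (1), $p_k(qc_i+q^{-1}c_{i+1})T_i=q\,p_k(qc_i+q^{-1}c_{i+1})$. Hence $p_kC_kT_i=q\,p_kC_k$ for all $i$, and so $p_kC_k=p_kC_kp_k$. The relation $T_ic_i=c_{i+1}T_i$ shows that $p_kc_ip_k$ is independent of $i$. This proves the first equality of (5), and $\dagger$ gives the second. ∎

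**Lemma 2.** *In $\mathcal W_\uparrow$, the morphisms $T$ and $c$ define surjective homomorphisms $H_d\to\operatorname{End}(\uparrow^d)$, and $\iota_k\pi_k=p_k$.*

*Proof.* Relation (W1) and induction using (W3) give
$$m_{k,l}=\pi_{k+l}(\iota_k\otimes\iota_l),\qquad s_{k,l}=\tbinom{k+l}{k}_q(\pi_k\otimes\pi_l)\iota_{k+l},\qquad \omega_k=\pi_kC_k\iota_k.\tag{6}$$

Put $P_k=\iota_k\pi_k$. On $\uparrow_k\uparrow_1$, the first relation of (W5) reads
$$s_{k,1}m_{k,1}=(m_{k-1,1}\otimes1)(1\otimes B)(s_{k-1,1}\otimes1)-[k-1].$$
Composing with $\iota_k\otimes1$ and $\pi_k\otimes1$ gives
$$[k+1]P_{k+1}=(P_k\otimes1)\big([k]B_k-[k-1]\big)(P_k\otimes1).\tag{7}$$

We now check the relations of $H_d$.

- The identity $B^2=[2]B$ is the quadratic relation for $T$.
- For $k=2$, (7) says $[3]!P_3=B_1B_2B_1-B_1$. The same calculation on $\uparrow_1\uparrow_2$ gives $[3]!P_3=B_2B_1B_2-B_2$. Equality of these expressions is the braid relation for $T$.
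- The second relation of (W5) with $k=l=1$ says $Bc_1-c_2B=q^{-1}(c_1-c_2)$, that is, $Tc_1=c_2T$.
- The others follow from $c^2=1$ and the super interchange law.

Since $[k]B_k-[k-1]=[k]T_k+q^{-k}$, the recursions (7) and (3) coincide. Hence $P_k=p_k$.

For a word $X$, let $\iota_X$ and $\pi_X$ be the corresponding tensor products of the $\iota_k$ and the $\pi_k$. Consider the morphisms $\pi_Yh\iota_X$ with $h$ in a Hecke–Clifford algebra. They are closed under linear combinations and tensor products. They are closed under composition because $\iota_k\pi_k=p_k$. They include the identities and, by (6), all generators. So every morphism has this form, which proves surjectivity. ∎

**Lemma 3.** *The functor $\Psi$ on $\mathcal W_\uparrow$ exists and is unique.*

*Proof.* The map $\Psi(\pi_k)$ must be the quotient map $V^{\otimes k}\to S^k$. Then $\iota_k\pi_k=p_k$ determines $\Psi(\iota_k)$, and (6) gives uniqueness.

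The kernel of $p_k$ on $V^{\otimes k}$ is $\sum_i\operatorname{im}(T_i-q)$. So we may identify $S^k$ with $p_kV^{\otimes k}$, and multiplication becomes $p_{k+l}$. Assign
$$m_{k,l}\mapsto p_{k+l},\qquad s_{k,l}\mapsto\tbinom{k+l}{k}_q\,p_{k+l},\qquad \omega_k\mapsto p_kC_k.$$
Then $B\mapsto[2]p_2=T+q^{-1}$, as required. We check the relations inside the algebras $H_d$.

*(W1)* is immediate.

*(W2)* follows from (5) and $C_k^2=[k]_{q^2}$.

*(W3).* The first relation follows from (5) and $C_{k+l}=q^l\,C_k\otimes1+q^{-k}\,1\otimes C_l$. Applying $\dagger$ gives the second.

*(W4)* follows from $(c_1c_2)^2=-1$ and $c_1c_2Tc_1c_2=c_1Tc_2=T+z(c_1c_2-1)$.

*(W5).* Put $p=p_{k,l}$. The rungs are
$$E^\alpha=[l]\,p_{k+1,l-1}\,\alpha_{k+1}\,p,\qquad F^\beta=[k]\,p_{k-1,l+1}\,\beta_k\,p.$$
By (3),
$$E^\alpha F^\beta=[k]\,p\,\alpha_k\big([l]T_k^{\pm1}+q^{\mp l}\big)\beta_k\,p,\qquad
F^\beta E^\alpha=[l]\,p\,\beta_{k+1}\big([k]T_k^{\pm1}+q^{\mp k}\big)\alpha_{k+1}\,p,$$
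where terms with coefficient $[0]$ are omitted. Take upper signs if $\alpha=1$, and lower signs if $(\alpha,\beta)=(c,1)$. The terms containing $T_k^{\pm1}$ then cancel in the difference, leaving
$$q^{\mp l}[k]\,p(\alpha\beta)_kp-q^{\mp k}[l]\,p(\alpha\beta)_{k+1}p.$$
All three relations now follow from (5) and $q^{-l}[k]-q^{-k}[l]=[k-l]$.

*(W6).* Every term of the first two relations begins by splitting a thin strand off $\uparrow_l$ and ends by merging a thin strand into $\uparrow_h$. So it suffices to take $(h,l)=(0,1)$. In that case
$$E_1^\alpha E_2^\beta=[k+1]\,\alpha_1p_{k+1}\beta_{k+1},\qquad E_2^\beta E_1^\alpha=[k]\,p_{1,k}\,\beta_{k+1}\alpha_1\,p_{k,1}.\tag{8}$$
By (4) with lower signs, followed by (1),
$$E_1^\alpha E_2^\beta-(-1)^{|\alpha||\beta|}q\,E_2^\beta E_1^\alpha=p_{1,k}\,(\alpha\beta)_1\,T_1^{-1}\cdots T_k^{-1}\,p_{k,1}.$$
The right side depends only on the product $\alpha\beta$, which proves the first two relations.

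The last two relations reduce in the same way to $(h,l)=(1,0)$. There $F_2^\beta F_1^\alpha$ and $F_1^\alpha F_2^\beta$ are the images under $\dagger$ of the two expressions in (8). So these relations follow by applying $\dagger$. ∎

## 4. Downward strands add no new endomorphisms

We first work in any monoidal supercategory that receives a monoidal superfunctor from $\mathcal W_\uparrow$ and has even cups and caps satisfying the zigzag identities. Both $\mathcal W_{\uparrow\downarrow}$ and $\mathrm{Mod}_{S,S^*}$ qualify.

For even $\gamma:Z\!\uparrow\;\to\;\uparrow\! Z$, the zigzag identities give
$$(1\otimes\gamma^\flat)(\eta\otimes1_Z)=(\gamma\otimes1)(1_Z\otimes\eta),\qquad (1_Z\otimes\epsilon)(\gamma^\flat\otimes1)=(\epsilon\otimes1_Z)(1\otimes\gamma).\tag{9}$$
Directly from the definitions,
$$T^\flat=x,\qquad x^\flat=T^*,\qquad y:=(T^{-1})^\flat=x-z\,\eta\epsilon.$$

Put $x^\pm_{k,l}=(T^\pm_{k,l})^\flat:\ \downarrow^l\uparrow^k\to\uparrow^k\downarrow^l$. By the zigzag identities, $x^+_{k,l}$ is the composite of $kl$ copies of $x$ that carries each $\downarrow$ past each $\uparrow$. Likewise $x^-_{k,l}$ is a composite of copies of $y$.

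The braid relations give $T^\pm_{k,l}(h\otimes g)=(g\otimes h)T^\pm_{k,l}$ whenever $h\in H_k$ and $g\in H_l$ are polynomials in the $T_i$. For the sign $+$, any $h\in H_k$ is allowed, because $Tc_1=c_2T$. Taking mates gives, for the same $g$ and $h$,
$$x^\pm_{k,l}(g^*\otimes h)=(h\otimes g^*)\,x^\pm_{k,l}.\tag{10}$$

**Lemma 4.** *Suppose $x$ is invertible and $\epsilon x^{-1}\eta=0$. Then $y^{-1}=x^{-1}+z\,x^{-1}\eta\epsilon x^{-1}$, and the leftward crossings are invertible, with inverses*
$$(\iota_l^*\otimes\pi_k)(x^\pm_{k,l})^{-1}(\iota_k\otimes\pi_l^*).$$

*Proof.* Multiplying out verifies the formula for $y^{-1}$. Hence $x^\pm_{k,l}$ is invertible. The leftward crossing equals $(\pi_k\otimes\iota_l^*)\,x^\pm_{k,l}\,(\pi_l^*\otimes\iota_k)$. By (10), $x^\pm_{k,l}$ intertwines the idempotents $p_l^*\otimes p_k$ and $p_k\otimes p_l^*$. So it restricts to an isomorphism between the corresponding retracts, with the stated inverse. ∎

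**Lemma 5.** *The functor $\Psi$ extends to $\mathcal W_{\uparrow\downarrow}$.*

*Proof.* By Lemma 4, we need only show that $x:V^*\otimes V\to V\otimes V^*$ is invertible and satisfies (2). Its matrix has entries in $\mathbb C[q^{\pm1}]$ and is a signed permutation matrix at $q=1$. So it is invertible.

Define a linear map $\tau:V\otimes V^*\to\mathbb K$ by
$$\tau(v_a\otimes v_b^*)=\delta_{ab}t_a,\qquad t_{\pm j}=\pm q^{2j-2n-1}\quad(1\le j\le n).$$
By the formula for $T$, the map $(1\otimes\tau)(T\otimes1)(1\otimes\eta)$ multiplies $v_j$ and $v_{-j}$ respectively by
$$qt_j+z\sum_{b>j}t_b\qquad\text{and}\qquad -q^{-1}t_{-j}+z\sum_{b>-j}t_b=q^{-1}t_j+z\sum_{b\ge j}t_b.$$
Both expressions telescope to $1$. By (9) this says $(1\otimes\tau x)(\eta\otimes1)=1_V$, so $\tau x=\epsilon$.

The first bubble is therefore $\tau\eta=\sum_at_a=0$. The second is an odd endomorphism of $\mathbb K$, so it is zero. ∎

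**Lemma 6.** *The map $H_d\to\operatorname{End}_{\mathcal W_{\uparrow\downarrow}}(\uparrow^d)$ is surjective.*

*Proof.* Call a morphism *thin* if it is built from $T,c,\eta,\epsilon,x^{-1}$ and the identities of $\uparrow$ and $\downarrow$. Extend the notation $\iota_X,\pi_X$ to all words by setting $\iota_{\downarrow_k}=\pi_k^*$ and $\pi_{\downarrow_k}=\iota_k^*$. Then $\pi_X\iota_X=1$, and $\iota_X\pi_X$ is thin.

Every generator has the form $\pi_Yf\iota_X$ with $f$ thin. This follows from (6), Lemma 4, and
$$\eta_k=(\pi_k\otimes\iota_k^*)\eta_{\uparrow^k},\qquad \epsilon_k=\epsilon_{\uparrow^k}(\pi_k^*\otimes\iota_k).$$
As in Lemma 2, every morphism has this form. In particular every endomorphism of $\uparrow^d$ is thin.

Let $X$ be a word with $r$ letters $\uparrow$ and $r$ letters $\downarrow$. Let $\xi_X:X\to\uparrow^r\downarrow^r$ be the isomorphism that sorts $X$ by applying $x$ repeatedly. Two occurrences of $\downarrow\uparrow$ never overlap, so the interchange law shows that the order of the steps does not matter. Define
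$$M(X)=\{\xi_X^{-1}(h\otimes1)\eta_{\uparrow^r}: h\in H_r\}\subseteq\operatorname{Hom}(\mathbf 1,X).$$

We claim that the family $M$ is preserved by each thin generator, applied in any position. Since $M(\mathbf 1)$ contains the identity, the claim implies that $M(X)$ contains all thin morphisms $\mathbf 1\to X$. For $f\in\operatorname{End}(\uparrow^d)$ we then have $(f\otimes1)\eta_{\uparrow^d}=(h\otimes1)\eta_{\uparrow^d}$ for some $h\in H_d$, and so $f=h$. It remains to prove the claim.

*Step 1: $x^{\pm1}$, $c$, $T^{\pm1}$ and $(T^*)^{\pm1}$ preserve $M$.* For $x^{\pm1}$ this is the definition. Each of the others acts on one letter or on two adjacent equal letters. Sort $X$ without ever separating those letters. By (10), the morphism passes through $\xi_X$, so we may assume $X=\uparrow^r\downarrow^r$. There the assertion is clear, using $(1\otimes g^*)\eta_{\uparrow^r}=(g\otimes1)\eta_{\uparrow^r}$.

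*Step 2: cups and caps may be moved to the middle.* Apply (9) with $\gamma=T$ or $\gamma=x$. It shows that moving a cup or cap past an adjacent letter changes it only by composition with isomorphisms from Step 1. Move it to the right end. There it commutes with sorting the other letters, so we may assume those letters form $\uparrow^r\downarrow^r$. Then move it between $\uparrow^r$ and $\downarrow^r$.

*Step 3: the middle cup and cap preserve $M$.* The middle cup sends $(h\otimes1)\eta_{\uparrow^r}$ to $(h\otimes1)\eta_{\uparrow^{r+1}}$. The middle cap sends the element of $M(\uparrow^r\downarrow\uparrow\downarrow^r)$ given by $h\in H_{r+1}$ to $(\operatorname{tr}(h)\otimes1)\eta_{\uparrow^r}$, where
$$\operatorname{tr}(h)=(1_{\uparrow^r}\otimes\epsilon x^{-1})(h\otimes1_\downarrow)(1_{\uparrow^r}\otimes\eta).$$
We must show that $\operatorname{tr}(h)$ comes from $H_r$.

The map $\operatorname{tr}$ is an $H_r$-bimodule map. The standard basis and the relation $c_{r+1}T_r=T_rc_r$ give
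$$H_{r+1}=H_r+H_rc_{r+1}+H_rT_rH_r,$$
where the last summand is absent if $r=0$. By (2), $\operatorname{tr}(1)=\operatorname{tr}(c_{r+1})=0$. By (9),
$$(1\otimes\epsilon x^{-1})(T\otimes1)(1\otimes\eta)=(1\otimes\epsilon)(\eta\otimes1)=1_\uparrow,$$
so $\operatorname{tr}(T_r)=1$. This proves the claim. ∎

## 5. The staircase generates the classical kernel

In this section we work over $\mathbb C$ with $q=1$. Then $H_d$ becomes the Sergeev superalgebra $A_d$. It acts on $M_{r,d}=(\mathbb C^{r|r})^{\otimes d}$ by the $c_i$ and by signed place permutations.

**Fact B** (Sergeev duality [Se1]; see [CW, Chapter 3]). *The map $A_d\to\operatorname{End}_{\mathfrak q_r}(M_{r,d})$ is surjective. Moreover, $A_d=\bigoplus_\lambda A_\lambda$ is a direct sum of simple superalgebras indexed by the strict partitions $\lambda$ of $d$. The space $A_\lambda M_{r,d}$ is zero if $\lambda$ has more than $r$ parts. Otherwise it is a nonzero direct sum of simple $\mathfrak q_r$-supermodules of highest weight $\lambda$.*

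Call a weight vector *singular* if it is killed by $e_{ij}$ and $\theta e_{ij}$ for all $i<j$. By Fact B, the weight $\lambda$ of a nonzero singular vector in $M_{r,d}$ is a strict partition, and the unit of $A_\lambda$ fixes that vector.

The next lemma could be deduced from the branching rule for Schur $Q$-functions. We prove it directly.

**Lemma 7.** *Let $\lambda\ne(r,r-1,\dots,1)$ be a strict partition of $d$ with $r$ parts. Then $A_\mu A_\lambda\ne0$ in $A_d$ for some strict partition $\mu$ of $d-1$ that also has $r$ parts.*

*Proof.* Take a nonzero singular vector $w=\sum_bw_b\otimes v_b\in M_{r,d}$ of weight $\lambda$. Let $i>0$ be largest such that $w_i$ or $w_{-i}$ is nonzero. Comparing coefficients of $v_{\pm i}$ shows that $w_{\pm i}$ are singular. Their weight $\mu$ is obtained from $\lambda$ by lowering $\lambda_i$ by one. The unit of $A_\mu$ fixes them, so it does not kill $w$. Hence $A_\mu A_\lambda\neq0$.

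This proves the lemma unless $\lambda_r=1$ and $i=r$. So assume $\lambda_r=1$. We will construct another singular vector of weight $\lambda$ for which $i<r$.

Write $M_{r,d}=(\mathbb C^r)^{\otimes d}\otimes(\mathbb C^{1|1})^{\otimes d}$. Regard $w$ as a function on *colourings* $f:\{1,\dots,d\}\to\{1,\dots,r\}$, with values in $(\mathbb C^{1|1})^{\otimes d}$. It is supported on colourings that use each colour $j$ exactly $\lambda_j$ times.

Let $\theta_k$ be $\theta$ acting in position $k$, with the sign rule. These operators anticommute and square to $1$. Let $\sigma_{kl}$ swap positions $k$ and $l$ in $(\mathbb C^r)^{\otimes d}$ only. Put
$$\Omega_{kl}=(\theta_k-\theta_l)\sigma_{kl},\qquad \Omega_l=\sum_{k\ne l}\Omega_{kl}.$$

The algebra $\mathfrak q_r$ acts by the operators $\sum_ku_k$ and $\sum_k\theta_ku_k$ for $u\in\mathfrak{gl}_r$. The operator $\Omega_{kl}$ commutes with the first kind. It anticommutes with the second kind, since $\Omega_{kl}\,\theta_ku_k=-\theta_lu_l\,\Omega_{kl}$, and likewise with $k$ and $l$ exchanged. So every $\Omega_lw$ is singular of weight $\lambda$.

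Suppose $f(l)=j'>j$. Evaluate the equations $e_{jj'}w=0$ and $(\theta e_{jj'})w=0$ at the colouring obtained from $f$ by giving $l$ the colour $j$. This yields
$$\sum_{k:\,f(k)=j}w(f\sigma_{kl})=-w(f),\qquad \sum_{k:\,f(k)=j}\theta_k\,w(f\sigma_{kl})=-\theta_l\,w(f).\tag{11}$$
We draw two conclusions.

*(a) $(\Omega_lw)(f)=0$ whenever $f(l)=r$.* We may assume that $f$ has weight $\lambda$. Since $\lambda_r=1$, every $k\ne l$ has a colour $j<r$. By (11), the terms of each such colour sum to $-\theta_lw(f)+\theta_lw(f)=0$.

*(b) Some $\Omega_lw$ is nonzero.* Choose $f$ with $w(f)\ne0$, and consider
$$\sum_{l:\,f(l)=1}\theta_l\,(\Omega_lw)(f)=\sum_{l:\,f(l)=1}\ \sum_{k\ne l}(-\theta_k\theta_l-1)\,w(f\sigma_{kl}).$$
The terms with $f(k)=1$ sum to $-\lambda_1(\lambda_1-1)w(f)$, by anticommutativity. Each of the $d-\lambda_1$ other values of $k$ contributes $2w(f)$, by (11) with $k$ and $l$ exchanged. The total is
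$$\big(2d-\lambda_1(\lambda_1+1)\big)\,w(f).$$
Since $\lambda$ is strict and is not the staircase, its parts form a proper subset of $\{1,\dots,\lambda_1\}$. So $2d<\lambda_1(\lambda_1+1)$, and the total is nonzero.

Choose $l$ as in (b), and apply to $\Omega_lw$ a signed place permutation taking position $l$ to position $d$. The result is a nonzero singular vector of weight $\lambda$. By (a), it has $i<r$. ∎

**Corollary 8.** *Let $J_d\subseteq A_d$ be the annihilator of $M_{n,d}$. Then $J_d=0$ for $d<N$, and $J_N$ is a simple superalgebra. For $d>N$, the ideal $J_d$ is generated by $J_N$.*

*Proof.* By Fact B, $J_d$ is the sum of the $A_\lambda$ for which $\lambda$ has more than $n$ parts. The unique smallest such partition is $(n+1,n,\dots,1)$, of size $N$. This gives the first two assertions.

For the third, let $d>N$ and $A_\lambda\subseteq J_d$. We claim that $A_\mu A_\lambda\ne0$ for some $A_\mu\subseteq J_{d-1}$. If $\lambda$ has exactly $n+1$ parts, it is not a staircase, and Lemma 7 applies. If $\lambda$ has more parts, the first paragraph of that proof already suffices: it applies to every strict partition and removes at most one part.

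Since $A_\lambda$ is simple, the claim gives $A_\lambda\subseteq A_dJ_{d-1}A_d$. Hence $J_d=A_dJ_{d-1}A_d$, and induction finishes the proof. ∎

## 6. Proof of the theorem

Let $\psi:H_d\to\operatorname{End}_{U_q}(V^{\otimes d})$ be the action from Fact A.

**Proposition 9.** *The map $\psi$ is surjective. It is injective exactly when $d<N$. For $d\ge N$, its kernel is generated by any nonzero homogeneous $e\in H_N$ that annihilates $V^{\otimes N}$.*

*Proof.* We use one principle three times: the rank of a matrix cannot increase under specialization.

The operators $\mathsf e_i$, $\mathsf f_i$, $(\mathsf k_i-1)/(q-1)$ and $\bar{\mathsf k}_1$ on $V^{\otimes d}$ have entries in $\mathbb C[q^{\pm1}]$. At $q=1$ they give the action of $e_{i,i+1}$, $e_{i+1,i}$, $e_{ii}$ and $\theta e_{11}$, which generate $\mathfrak q_n$. Apply the principle to $\psi$, and to the linear equations expressing supercommutation with these operators. With Fact B, this gives
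$$\dim A_d/J_d\le\dim\psi(H_d)\le\dim\operatorname{End}_{U_q}(V^{\otimes d})\le\dim\operatorname{End}_{\mathfrak q_n}(M_{n,d})=\dim A_d/J_d.$$
So $\psi$ is surjective and $\dim\ker\psi=\dim J_d$. This proves the first two assertions.

To specialize $e$, choose a valuation ring $\mathcal O$ of $\mathbb K$ that contains $\mathbb C[q^{\pm1}]$ and has $q-1$ in its maximal ideal. For $\mathbb K=\mathbb C(q)$ this is the local ring at $q=1$. In general it exists because valuations extend to larger fields. Let $\Bbbk\supseteq\mathbb C$ be its residue field.

Rescale $e$ so that its coordinates in the standard basis lie in $\mathcal O$ and one of them is $1$. Its reduction $\bar e$ is a nonzero homogeneous element of $J_N\otimes\Bbbk$. A finite-dimensional simple complex superalgebra stays simple under field extension. So by Corollary 8, $\bar e$ generates $J_d\otimes\Bbbk$ for all $d\ge N$.

Now apply the principle to the products $b\,e\,b'$, with $b,b'$ in the standard basis of $H_d$. The ideal $H_deH_d\subseteq\ker\psi$ has dimension at least $\dim J_d=\dim\ker\psi$. So it equals $\ker\psi$. ∎

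*Proof of the Theorem.* The functors exist by Lemmas 3 and 5, and $e$ exists by Proposition 9. Let $\mathcal W$ be either $\mathcal W_\uparrow/(e=0)$ or $\mathcal W_{\uparrow\downarrow}/(e=0)$. The induced functor $\Psi$ is surjective on objects. Call a pair of objects $(X,Y)$ *good* if $\Psi$ is bijective on $\operatorname{Hom}_{\mathcal W}(X,Y)$. We must show that every pair is good.

Consider
$$H_d/\ker\psi\longrightarrow\operatorname{End}_{\mathcal W}(\uparrow^d)\longrightarrow\operatorname{End}_{U_q}(V^{\otimes d}).$$
By Proposition 9, the first map is well defined and the composite is bijective. The first map is surjective by Lemma 2 or Lemma 6. So $(\uparrow^d,\uparrow^d)$ is good.

If $d\ne d'$, then $(\uparrow^d,\uparrow^{d'})$ is good because both Hom spaces vanish. Indeed, every generating web preserves the sum of the upward labels minus the sum of the downward labels, and $\mathsf k_1\cdots\mathsf k_n$ acts on $V^{\otimes d}$ by $q^d$.

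In the oriented case, cups and caps give bijections
$$\operatorname{Hom}(\downarrow^s\uparrow^r,\ \uparrow^{r'}\downarrow^{s'})\cong\operatorname{Hom}(\uparrow^{r+s'},\ \uparrow^{s+r'})$$
that are compatible with $\Psi$. The isomorphism $x$ lets us reorder any word in $\uparrow,\downarrow$. So all pairs of such words are good.

Finally, goodness passes to retracts, and $\iota_X,\pi_X$ exhibit every object $X$ as a retract of a word with all labels $1$. Hence $\Psi$ is fully faithful, and it is an equivalence of monoidal supercategories. ∎

**Remark (redundant relations).** Lemma 2 used only the following:

- (W1) and $c^2=1$;
- the first relation of (W3) for $l=1$;
- the first relation of (W5) for $l=1$ and for $(k,l)=(1,2)$;
- the second relation of (W5) for $k=l=1$.

So the proof also applies to the upward category defined by these relations alone. On that category, $\Psi$ is faithful on webs of total thickness less than $N$. Taking $n$ large and using Lemma 3 shows that these relations imply all the others, including (W4) and (W6).
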